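\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\K{\mathbb{K}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\softO{\tilde O}
\def\eps{\varepsilon}
\DeclareMathOperator{\NF}{NF}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}
\title{Bivariate lexicographic Gr\"obner bases over $\Q$\\ in almost linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a Monte Carlo algorithm for the reduced lexicographic Gr\"obner basis of an ideal of $\Q[x,y]$ with finitely many zeros. For a bounded number of generators of degree $d$ and height $h$, and any fixed $\eps>0$, its bit complexity is softly linear in $d^\eps(d^2h+\sigma b)$, where $\sigma$ is the number of coefficients of the output and $b$ is their height. Up to the factor $d^\eps$, this is the size of the input plus that of the output. Nothing is assumed about multiplicities or coordinates. The algorithm works in algebras with fast arithmetic that cover the quotient by the ideal and have comparable dimension. Squaring their defining equations doubles the precision, both around the zeros and $p$-adically.
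\end{abstract}

\section{Introduction}

The lexicographic Gr\"obner basis of a zero-dimensional ideal in $\Q[x,y]$ describes the solutions together with the local algebra at each of them. This paper is about the number of bit operations needed to compute it. When only the set of solutions is wanted, the question is well understood. Building on~\cite{LMS13}, Mehrabi and Schost~\cite{MeSc16} combined $p$-adic lifting with the modular composition algorithm of Kedlaya and Umans~\cite{KeUm11}. For two equations of degree $d$ and height $h$, their runtime is softly linear in $d^{2+\eps}(d^2+dh)$, close to the worst-case size of their output. The local structure is lost in this approach.

Lifting methods for Gr\"obner bases of arbitrary ideals go back to Winkler~\cite{Winkler88}; see also~\cite{Arnold03}. In two variables, Schost and St-Pierre designed a Newton iteration~\cite{SSnewton} on the parameters of Conca and Valla~\cite{CoVa08}. They turned it into a complete algorithm in~\cite{SSpadic}, and extended it to other coefficient domains in~\cite{SSmadic}. For a bounded number of equations, the runtime in~\cite[Theorem~1]{SSpadic} is softly linear in
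\begin{equation}\label{eq:old}
d^2h+(d^{\omega+1}+\delta^\omega)\log(h)+(d^2\delta+d\delta^2+s^2\delta^2)(b+\log(h)).
\end{equation}
Here $\delta$ is the codimension of the ideal, $s$ is the number of polynomials in the basis, $b$ is their height, and $\omega$ is an exponent of matrix multiplication.

Over a field, the methods that apply to all inputs are also superlinear. They use Hermite forms~\cite{Lazard85,SSpadic}, or Euclidean algorithms modulo a univariate polynomial~\cite{Dahan22,Dahan24}. Berthomieu, Neiger and Passe~\cite{BNP26} recently exploited displacement structure to convert a degree basis with $\ell$ elements and $y$-degree $d_y$ into a lexicographic basis of $y$-degree $m$, in $\softO((\ell^{\omega-1}+m^{\omega-1})d_y\delta)$ operations. Almost linear bounds are known in special cases: degree bases of generic pairs~\cite{HoLa19} and, over finite fields, generic resultants~\cite{HoLe21}, operations on radical triangular sets~\cite{PoSc13}, and the elimination polynomial of two equations without roots at infinity~\cite{Villard23}. Even an optimal modular algorithm, combined with Chinese remaindering, would cost about $d^2b$ over $\Q$, which can be far more than the size of the input and output.

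We obtain an almost linear bound with no assumption on the solutions. Gr\"obner bases are always reduced, for the lexicographic order with $x\prec y$. The height of an integer is its bit length, and the height of a family of polynomials over $\Q$ is the largest height of a numerator or denominator in it. For $g$ in a basis $\mathcal G$, let $\delta_g$ be the number of standard monomials smaller than the leading monomial of $g$. The dense encoding of $\mathcal G$ has
$$\sigma=\sum_{g\in\mathcal G}(\delta_g+1)$$
coefficients, and $\delta<\sigma\le s(\delta+1)$. In the first two theorems the number of equations is bounded, as in~\eqref{eq:old}; the general statement is Theorem~\ref{thm:general}.

\begin{theorem}\label{thm:main}
Fix $\eps>0$, $P>0$ and $t\ge1$. Suppose that $f_1,\dots,f_t\in\Z[x,y]$ have degree at most $d$, height at most $h$, and a finite set of common zeros in $\C^2$. Let $\mathcal G$ be the Gr\"obner basis of the ideal $I$ they generate in $\Q[x,y]$, with $\sigma$ coefficients and height $b$. A randomized algorithm returns $\mathcal G$, with probability at least $1-2^{-P}$, within a number of bit operations softly linear in
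$$d^\eps\,(d^2h+\sigma b).$$
\end{theorem}

In dense encoding, with all coefficients counted at the maximal height, the input has $\Theta(d^2h)$ bits and the output has $\Theta(\sigma b)$ bits. For two generic equations, $\delta=d^2$ and $s=2$, and the coefficient of $b$ drops from $d^5$ in~\eqref{eq:old} to $d^{2+\eps}$. For $\delta\approx d^2$ and $s\approx d$, it drops from $d^6$ to $d^{3+\eps}$.

The same method isolates the primary component at the origin. Here the bound of~\cite[Theorem~2]{SSpadic} is $d^2h+(d^\omega\eta+\eta^\omega)\log(h)+\eta^2c$, with $\eta$ and $c$ as below.

\begin{theorem}\label{thm:local}
In the setting of Theorem~\ref{thm:main}, let $\mathcal G^0$ be the Gr\"obner basis of the $\langle x,y\rangle$-primary component of $I$. Let $\eta$ be the codimension of this component, and let $\mathcal G^0$ have $\sigma^0$ coefficients and height $c$, so that $\sigma^0\in O(1+\eta^{3/2})$. A randomized algorithm returns $\mathcal G^0$, with probability at least $1-2^{-P}$, within a number of bit operations softly linear in $d^\eps(d^2h+\sigma^0c)$.
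\end{theorem}

For unbounded $t$, the bound stays almost linear as long as $I$ is \emph{locally} generated by a bounded number $\tau$ of elements, as radical ideals are. In general we lose a factor of at most $\tau^3$. We do not know how to remove this factor, or the factor $d^\eps$. The results are asymptotic, and we make no claim about practical performance.

\medskip\noindent{\bf Outlook.}
Section~\ref{sec:frames} introduces \emph{frames}. A frame defines an algebra of dimension $O(\delta)$, with softly linear arithmetic, that maps onto the quotient by $I$. Its shape is a dyadic approximation of the staircase, like the shell of~\cite{HMSS19,SSnewton}, but its equations are kept in factored form. Section~\ref{sec:eval} uses the technique of Kedlaya and Umans to map the input into such an algebra. Section~\ref{sec:nf} computes normal forms modulo $p$ in almost linear time. Its divide-and-conquer scheme descends from those of Beckermann and Labahn~\cite{BeLa94}, Naldi and Neiger~\cite{NaNe20} and, closest to our setting, Moroz and Schost~\cite{MoSc16}. Section~\ref{sec:first} finds a first frame by power projection, along the lines of~\cite{PoSc13,HoLe21,Villard23}. Section~\ref{sec:lift} replaces Newton iteration on parameters by a simple fact: the square of a polynomial that lies in $I$ modulo $p^k$ lies in $I$ modulo $p^{2k}$. The main algorithms are in Section~\ref{sec:main}. Their outer loop, with rational reconstruction and a test modulo a second prime, is that of~\cite{SSpadic}.

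Costs are measured on a Boolean RAM, and $\softO$ hides polylogarithmic factors, which may depend on $\eps$. We freely replace $\eps$ by a fixed fraction of itself. We use without comment the softly linear algorithms for integers and univariate polynomials in~\cite{GaGe13}, and their transposes~\cite{BLS03}.

\section{Using frames}\label{sec:frames}

\subsection{Staircases}

A \emph{staircase} is a finite set of monomials closed under division; its \emph{row} $n$ consists of its monomials of $y$-degree $n$. Let $\K$ be a field and $I\subset\K[x,y]$ an ideal of finite codimension $\delta$. The coefficients of $y^n$ in the elements of $I$ of $y$-degree at most $n$ form an ideal of $\K[x]$. Let $M_n$ be its monic generator and $m_n=\deg M_n$. Then $M_{n+1}$ divides $M_n$, and the standard monomials are the $x^iy^n$ with $i<m_n$. They form the staircase of $I$, and $\sum_n m_n=\delta$. We write $\NF_I$ for the normal form on this staircase.

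By Lazard's structure theorem~\cite[Theorem~1]{Lazard85}, each element of the Gr\"obner basis is divisible by its leading coefficient in $y$. So $M_n$ divides every element of $I$ of $y$-degree at most $n$, and we can write
$$A_n:=x^{m_n}y^n-\NF_I(x^{m_n}y^n)=M_nG_n,$$
with $G_n$ monic of degree $n$ in $y$. The $A_n$ form what~\cite{SSpadic} calls a detaching basis. The Gr\"obner basis consists of those with $n=0$ or $m_n<m_{n-1}$.

As $\K[x]$-modules, $\K[x,y]$ has basis $(G_n)_{n\ge0}$ and $I$ has basis $(M_nG_n)_{n\ge0}$. Hence, for $M\in\K[x]$ monic,
\begin{equation}\label{eq:colon}
I:M=\bigoplus_{n\ge0}\K[x]\,\frac{M_n}{\gcd(M_n,M)}\,G_n .
\end{equation}
For $\alpha\in\overline\K$ and $k\ge0$, let $\nu(\alpha,k)$ be the number of indices $n$ such that $(x-\alpha)^{k+1}$ divides $M_n$. It is non-increasing in $k$.

\begin{lemma}\label{lem:fibre}
If $M$ vanishes to order exactly $k$ at $\alpha$, then the image of $I:M$ under $x\mapsto\alpha$ generates an ideal of codimension $\nu(\alpha,k)$ in $\overline\K[y]$.
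\end{lemma}
\begin{proof}
By~\eqref{eq:colon}, this ideal is spanned by the $G_n(\alpha,y)$ with $n\ge\nu(\alpha,k)$.
\end{proof}

\subsection{Arithmetic in a frame}

\begin{definition}
A \emph{frame} of length $r$ over a commutative ring $\Lambda$ consists of
\begin{itemize}[leftmargin=*]
\item monic polynomials $N_0,\dots,N_r\in\Lambda[x]$, such that $N_{j+1}$ divides $N_j$, and $N_j=1$ exactly for $j=r$;
\item polynomials $W_0,\dots,W_{r-1}\in\Lambda[x,y]$, monic in $y$, of $y$-degrees $e_j=2^je_0$, for some $e_0\ge1$.
\end{itemize}
Put $\Pi_j=W_0\cdots W_{j-1}$. The \emph{ideal}, \emph{algebra} and \emph{size} of the frame are
$$J=\langle N_0\Pi_0,\dots,N_r\Pi_r\rangle,\qquad B=\Lambda[x,y]/J,\qquad \Delta=\sum_{j<r}e_j\deg N_j .$$
\end{definition}

When a construction produces $N_j=1$ early, we truncate the frame there, which does not change $J$. If $r\ge1$, then $r\le1+\log_2\Delta$.

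\begin{lemma}\label{lem:frame}
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Each $a\in B$ is uniquely of the form $\sum_{j<r}a_j\Pi_j$, with $\deg_xa_j<\deg N_j$ and $\deg_ya_j<e_j$. We call the $a_j$ its \emph{digits}.
\item For $j<r$, the algebra $C_j=\Lambda[x,y]/\langle N_j,\Pi_{j+1}\rangle$ is a quotient of $B$. Dividing the reduced representative of $a$ in $C_j$ by $\Pi_j$, over $\Lambda[x]/N_j$, gives the quotient $a_j$.
\item Reducing $W_j$ modulo $N_j$ changes neither $J$ nor the digits. We always assume that this has been done.
\item For $\Lambda=\Z/q\Z$, conversions between digits and images in the $C_j$, and ring operations in $B$, take $\softO(\Delta\log q)$ bit operations.
\end{enumerate}
\end{lemma}
\begin{proof}
The polynomials $y^i\Pi_j$ ($j<r$, $i<e_j$) and $y^i\Pi_r$ ($i\ge0$) are monic in $y$, one of each degree, so they form a $\Lambda[x]$-basis of $\Lambda[x,y]$. Consider the $\Lambda[x]$-span of the corresponding products $N_jy^i\Pi_j$, for $j\le r$. It lies in $J$ and contains the generators of $J$. It is stable under multiplication by $y$, because $N_{j+1}$ divides $N_j$ and
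$$N_jy^{e_j}\Pi_j=N_j\Pi_{j+1}-N_j(W_j-y^{e_j})\Pi_j .$$
So this span is $J$, which gives (i).

The generator $N_i\Pi_i$ is a multiple of $N_j$ if $i\le j$, and of $\Pi_{j+1}$ if $i>j$. Thus $B$ maps onto $C_j$, and $a$ maps to $\sum_{i\le j}a_i\Pi_i\bmod N_j$. The terms with $i<j$ have smaller $y$-degree than $\Pi_j$, which gives (ii).

Changing $W_j$ by a multiple of $N_j$ changes each $\Pi_i$ with $i>j$ by a multiple of $N_j\Pi_j$. The latter is a generator of both the old and the new ideal, which gives (iii).

Finally, $\deg_y\Pi_{j+1}<2e_j$, so the ranks of the $C_j$ add up to at most $2\Delta$. Arithmetic in each $C_j$ is softly linear, by Kronecker substitution and division by monic polynomials. The formulas above give the conversions in time $\softO(r\Delta\log q)$, and we multiply in $B$ by multiplying in every $C_j$.
\end{proof}

Over a field, a frame can be cut in two along any divisor of $N_0$.

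\begin{lemma}\label{lem:split}
Let $\Lambda=\K$ and let $M$ be a monic divisor of $N_0$. Put $N'_j=\gcd(N_j,M)$ and $N''_j=N_j/N'_j$. With the same $W_j$, these define frames with ideals $J'=J+\langle M\rangle$ and $J''=J:M$, algebras $B'$ and $B''$, and sizes $\Delta'+\Delta''=\Delta$. Multiplication by $M$ is an isomorphism $B''\to MB$. This map, its inverse, the projections from $B$ to $B'$ and $B''$, and lifts back to $B$ can all be computed in $\softO(\Delta)$ operations in $\K$.
\end{lemma}
\begin{proof}
Both sequences are divisibility chains, as one sees on valuations. The claims on $J'$ and $J''$ follow from the $\K[x]$-basis of $J$ in the previous proof. All maps act digit by digit. To divide $a_j$ by $M$, divide it by $N'_j$ and multiply by the inverse of $M/N'_j$ modulo $N''_j$.
\end{proof}

\subsection{The frame of an ideal}

Return to the ideal $I$. Its \emph{frame} is defined by
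$$N_0=M_0,\qquad N_{j+1}=M_{2^j},\qquad W_j=G_{2^j}\bmod N_j .$$
It is obtained from the \emph{key polynomials} $A_0,A_1,A_2,A_4,\dots,A_{2^{r-1}}$ by divisions by monic polynomials in $x$, in $\softO(\delta)$ ring operations.

\begin{lemma}\label{lem:canon}
The frame of $I$ has size at most $4\delta$, and its ideal is contained in $I$.
\end{lemma}
\begin{proof}
The size is at most $m_0+2m_1+4m_2+8m_4+\cdots$. For $j\ge2$, the term $2^jm_{2^{j-1}}$ is at most four times the sum of the $m_n$ with $2^{j-2}<n\le2^{j-1}$. This gives the first claim. Next, $N_0\in I$. If $N_j\Pi_j\in I$, write $W_j=G_{2^j}+N_jz$; then $N_{j+1}\Pi_{j+1}=A_{2^j}\Pi_j+zN_{j+1}N_j\Pi_j$ is in $I$.
\end{proof}

The \emph{square} of a frame is obtained by squaring all $N_j$ and $W_j$. It has size $4\Delta$, and its ideal is generated by the $(N_j\Pi_j)^2$.

\section{Evaluating polynomials}\label{sec:eval}

The next lemma is the multipoint evaluation algorithm of Kedlaya and Umans~\cite{KeUm11} and its transpose. We recall the proof, because we need it over $\Z$ with a softly linear dependence on the height.

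\begin{lemma}\label{lem:KU}
Fix $m$, and let $D\ge2$. Let $\Phi\in\Z[X_1,\dots,X_m]$ have partial degrees less than $D$, let $\xi_1,\dots,\xi_n\in\Z^m$ and $\gamma_1,\dots,\gamma_n\in\Z$, and suppose that all these data have height at most $\kappa$. In $\softO((D^m+n)D^2\kappa)$ bit operations, one can compute
\begin{enumerate}[label=(\alph*)]
\item the values $\Phi(\xi_1),\dots,\Phi(\xi_n)$;
\item the sums $\sum_l\gamma_l\,\xi_{l,1}^{i_1}\cdots\xi_{l,m}^{i_m}$, for all $i_1,\dots,i_m<D$.
\end{enumerate}
\end{lemma}
\begin{proof}
The outputs have height $O(D\kappa+\log n)$, so they are determined by their residues modulo the primes $\ell$ up to a bound of that order. For each $\ell$, replace the data by their residues in $\{0,\dots,\ell-1\}$. The outputs of this new instance, over $\Z$, have height $O(D\log\ell+\log n)$, and we reduce in the same way once more. This leaves $\softO(D^2\kappa)$ instances over fields $\F_{\ell'}$ with $\ell'\in\softO(D)$.

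For (a), evaluate $\Phi$ on all of $\F_{\ell'}^m$, one variable at a time, and look up the $n$ values. For (b), add up the weights $\gamma_l$ of equal points, and apply the transpose of this grid evaluation. Since $m$ is fixed, each instance costs $\softO(D^m+n)$. The multiple reductions and Chinese remaindering fit in the same total bound.
\end{proof}

\begin{proposition}\label{prop:eval}
Let $C$ be a quotient of $(\Z/q\Z)[x,y]$, whose elements are represented by polynomials of partial degrees less than $(n_1,n_2)$, and put $n=n_1n_2$. Suppose that for all $E\ge1$, a polynomial of partial degrees less than $(En_1,En_2)$ can be brought to this form in $\softO(E^2n\log q)$ bit operations. Let $a_1,a_2\in C$, and let $f\in\Z[x,y]$ have partial degrees less than $(d_1,d_2)$ and height at most $h$. Then $f(a_1,a_2)$ can be computed in
$$\softO\big((d_1d_2)^\eps(d_1d_2h+n\log q)\big)$$
bit operations.
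\end{proposition}
\begin{proof}
Let $\lambda$ be the height of $q$. Reducing $f$ modulo $q$ if needed, we may assume $h\le\lambda$. Put $D=1+\lceil(d_1d_2)^{\eps/5}\rceil$ and write the exponents of $f$ in base $D$. This gives $f(a_1,a_2)=\Phi(z_1,\dots,z_m)$, where each $z_i$ is of the form $a_1^{D^k}$ or $a_2^{D^k}$, and $\Phi$ has the same coefficients as $f$ and partial degrees less than $D$. Here $m\le2+5/\eps$ and $D^m\le D^2d_1d_2$. Compute the $z_i$ by binary powering, and lift them to $Z_i\in\Z[x,y]$, with coefficients in $\{0,\dots,q-1\}$.

The polynomial $\Psi=\Phi(Z_1,\dots,Z_m)$ has partial degrees less than $(mDn_1,mDn_2)$ and height $\softO(D\lambda)$. Substitute suitable powers of two for $x$ and $y$. The $Z_i$ become integers $\zeta_i$, and $\Psi$ can be read off the integer $\Phi(\zeta_1,\dots,\zeta_m)$. All these integers have height at most some $L\in\softO(D^3n\lambda)$.

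Let $n'=\lceil L/h\rceil+1$. For each of the first $n'$ primes, take its least power exceeding $2^h$. Reducing $(\zeta_1,\dots,\zeta_m)$ by these moduli gives $n'$ points of height $O(h+\log n')$. Lemma~\ref{lem:KU}(a) evaluates $\Phi$ at all of them in time
$$\softO((D^m+n')D^2h)\subset\softO(D^4d_1d_2h+D^5n\lambda).$$
Chinese remaindering gives $\Phi(\zeta_1,\dots,\zeta_m)$, hence $\Psi$, which we reduce in $C$.
\end{proof}

Working with moduli of the size of the input coefficients is what avoids a term $d_1d_2\log q$.

\begin{corollary}\label{cor:eval}
Let $B$ be the algebra of a frame of size $\Delta$ over $\Z/q\Z$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item The image in $B$ of an integer polynomial of degree at most $d$ and height at most $h$ can be computed in $\softO(d^\eps(d^2h+\Delta\log q))$ bit operations.
\item The image in $B$ of a polynomial over $\Z/q\Z$ supported on a staircase with $O(\Delta)$ elements can be computed in $\softO(\Delta^{1+\eps}\log q)$ bit operations.
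\end{enumerate}
\end{corollary}
\begin{proof}
For (i), apply Proposition~\ref{prop:eval} in each $C_j$ and use Lemma~\ref{lem:frame}. For (ii), group together the rows $n$ with $2^i\le n+1<2^{i+1}$. Such rows have length $O(\Delta/2^i)$, so each of the $O(\log\Delta)$ groups fits in a box of area $O(\Delta)$. Treat each group as in (i).
\end{proof}

\section{Computing normal forms modulo $p$}\label{sec:nf}

This section proves the following result. It is important for the lifting that we obtain the cofactors $w$ as well as the normal form.

\begin{proposition}\label{prop:nf}
Let $B$ be the algebra of a frame of size $\Delta\ge1$ over $\F_p$, with $p>\Delta$, and let $F\in B^t$. Let $H\subset\F_p[x,y]$ be the preimage of the ideal generated by the entries of $F$.

There is a randomized \emph{preparation} of $(B,F)$, which takes $\softO(t^3\Delta\log p)$ bit operations, fails with probability at most $(2t\Delta)^{O(1)}/p$, and finds the staircase of $H$. After a successful preparation, for any $a\in B$, one can compute $\rho=\NF_H(a)$ and $w\in B^t$ such that $a=\rho+w\cdot F$, deterministically, in $\softO(t^2\Delta^{1+\eps}\log p)$ bit operations.
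\end{proposition}

\subsection{Compressing generating sets}

A module is \emph{locally generated by $\ell$ elements} if each of its localizations at a maximal ideal is generated by $\ell$ elements.

\begin{lemma}\label{lem:gens}
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Let $\mathcal E$ be a module over an $\F_p$-algebra of dimension $\Delta$, given by finitely many generators, and locally generated by $\ell$ elements. Then $\ell$ uniformly random $\F_p$-linear combinations of the generators generate $\mathcal E$ with probability at least $1-\ell\Delta/p$.
\item Let $\mathfrak a\subset S=\K[x,y]$ be a nonzero ideal with $k$ generators, and let $F\in S^\ell$. Then $\{w\in S^\ell:w\cdot F\in\mathfrak a\}$ is locally generated by $\ell+k-1$ elements.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) There are at most $\Delta$ maximal ideals $\mathfrak m$. For each of them, the combinations span $\mathcal E/\mathfrak m\mathcal E$ unless their coefficients cancel a certain nonzero minor of degree at most $\ell$. Conclude by the Schwartz--Zippel lemma and Nakayama's lemma.

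(ii) This module is a projection of the syzygy module of the entries of $F$ and the generators of $\mathfrak a$. These $\ell+k$ polynomials generate a nonzero ideal, which has projective dimension at most one since $S$ is regular of dimension two. So their syzygy module is locally free of rank $\ell+k-1$.
\end{proof}

We call the operation in (i) a \emph{compression}.

\subsection{Computing syzygies along a tree}

A \emph{chain} is a factorization $N_0=L_1L_2\cdots$ into nonconstant monic squarefree polynomials. Given a chain, place the $L_i$, in order, at the leaves of a balanced binary tree, of depth $O(\log\Delta)$. Let $r$ be the length of the given frame.

Each node will carry a frame, whose polynomial $N_0$ is the product of the leaves below the node, and a vector over its algebra. The root carries the input. In describing one node, we write $J$ and $B$ for its own ideal and algebra, and $F\in B^\ell$ for its vector. The node returns a matrix with at most $\ell+r$ rows, which generate $\Syz(F)=\{w\in B^\ell:w\cdot F=0\}$.

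\smallskip\noindent{\bf Leaves.}
Here $N_0$ is squarefree, so the $D_j=N_j/N_{j+1}$ are pairwise coprime. Applying Chinese remaindering to each digit identifies $B$ with the product of the algebras $\F_p[x,y]/\langle D_j,\Pi_{j+1}\rangle$, in softly linear time in both directions.

We use the following result of Dahan, Moreno Maza, Schost and Xie~\cite{DMSX06}. Let $L\in\F_p[x]$ be squarefree, and consider two polynomials of degree at most $n$ over $\F_p[x]/L$, one of them monic. In $\softO(n\deg L)$ operations, one can factor $L$ and find, modulo each factor, a monic generator of the ideal of the two polynomials, with B\'ezout coefficients.

Applying this $\ell$ times splits $B$ into a product of \emph{branches} $\F_p[x,y]/\langle L',\Pi\rangle$. On each branch we have a monic generator $G$ of $\langle\Pi,F_1,\dots,F_\ell\rangle\subset(\F_p[x]/L')[y]$, quotients $q_0=\Pi/G$ and $q_i=F_i/G$, and a vector $u$ with $u\cdot F=G$ modulo $\Pi$.

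The syzygies on the branch are generated by $q_0u$ and the $\mathbf e_i-q_iu$, where the $\mathbf e_i$ are the unit vectors. Indeed,
$$w=\sum_iw_i(\mathbf e_i-q_iu)+\Big(\sum_iw_iq_i\Big)u,$$
and $w\cdot F=0$ means that $\Pi$ divides $(\sum_iw_iq_i)G$, that is, that $q_0$ divides $\sum_iw_iq_i$. Recombining the branches gives $\ell+1$ rows over $B$.

\smallskip\noindent{\bf Internal nodes.}
Let $M$ be the product of the leaves of the left subtree, and apply Lemma~\ref{lem:split}.
\begin{enumerate}[leftmargin=*]
\item The left child receives $B'$ and the image of $F$. It returns a matrix $T'$.
\item The module $\mathcal E=\{w\in B^\ell:w\cdot F\in MB\}$ is generated by lifts of the rows of $T'$ and by the $M\mathbf e_i$. Compress these into the rows of a matrix $U\in B^{(\ell+r)\times\ell}$.
\item The right child receives $B''$ and $F''=UF/M$. It returns a matrix $T''$, which we lift to $B$.
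\item Every syzygy of $F$ lies in $\mathcal E$, so it is of the form $zU$. Since $zU\cdot F=M\,(z\cdot F'')$, the vector $zU$ is a syzygy exactly when $z\cdot F''=0$ in $B''$. Thus $\Syz(F)$ is generated by the rows of $T''U$ and the products of the rows of $U$ by the generators of $J''$. Compress these into $\ell+r$ rows.
\end{enumerate}
Lemma~\ref{lem:gens}(ii) justifies both compressions, because $J'$ and $J$ have at most $r+1$ generators.

Throughout the tree we have $\ell\le t+O(\log^2\Delta)$, and the sizes of the frames at a given depth add up to at most $\Delta$. A node performs $\softO(t^3)$ operations of softly linear cost in its size, so the whole tree costs $\softO(t^3\Delta\log p)$. There are $O(\Delta)$ compressions, so the failure probability is as claimed.

Call \emph{ideal of a node} the preimage in $\F_p[x,y]$ of the ideal generated by its vector. If it is $H_*$, then the ideal of the left child is $H_*+\langle M\rangle$. That of the right child is $H_*:M$, because the entries of $UF$ generate the intersection of $MB$ with the ideal generated by $F$. We also have $(\mathfrak a+\langle MM'\rangle):M=(\mathfrak a:M)+\langle M'\rangle$ for any ideal $\mathfrak a$. By induction, the ideal of the $i$th leaf is
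\begin{equation}\label{eq:leaf}
(H:L_1\cdots L_{i-1})+\langle L_i\rangle .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:nf}}

\noindent{\bf Preparation.}
We run the procedure above twice. Let $\nu$, $M_n$ and $m_n$ refer to $H$. The first run uses the chain given by the squarefree factors of $N_0$, each repeated according to its multiplicity. For each branch of each leaf, record the pair $(L',\deg_yG)$.

Let $\alpha$ be a root of $N_0$ of multiplicity $v$. By~\eqref{eq:leaf} and Lemma~\ref{lem:fibre}, $\alpha$ is a root of exactly $v$ recorded polynomials, and the degrees recorded with them are $\nu(\alpha,0)\ge\dots\ge\nu(\alpha,v-1)$.

Sort the pairs by non-increasing degree, and call them $(L_1,n_1),(L_2,n_2),\dots$. This is a new chain. If $L_i$ is the $(k+1)$th member that vanishes at $\alpha$, then $n_i=\nu(\alpha,k)$. We run the procedure again with this chain, and store the data of all nodes. By~\eqref{eq:leaf} and Lemma~\ref{lem:fibre}, the polynomial $G$ now has degree $n_i$ on \emph{every} branch of the $i$th leaf.

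Attach to each node the staircase whose row $n$ has length $\sum\deg L_i$, the sum being over the leaves below the node with $n_i>n$. It has $\sum n_i\deg L_i$ elements, over all leaves below the node. This is at most the size of the node, because $n_i\deg L_i$ is the dimension of a quotient of the algebra of the $i$th leaf.

Now $\nu(\alpha,k)>n$ if and only if $(x-\alpha)^{k+1}$ divides $M_n$, and $M_n$ divides $N_0$. Hence $\prod_{n_i>n}L_i=M_n$, and the staircase at the root is that of $H$.

\smallskip\noindent{\bf Queries.}
At every node, we write a given $a\in B$ as $\rho+w\cdot F$, with $\rho$ a polynomial supported on the staircase of the node. At the root, $\rho$ is then the normal form of $a$.

At the $i$th leaf, divide $a$ by $G$ on each branch. The remainders recombine into $\rho$, with $\deg_x\rho<\deg L_i$ and $\deg_y\rho<n_i$. The quotients, multiplied by $u$, recombine into $w$.

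At an internal node, query the left child with the image of $a$, obtaining $(\rho',w')$. Lift $w'$ to $B$, and map $\rho'$ to $B$ by Corollary~\ref{cor:eval}(ii). Then $a-\rho'-w'\cdot F$ lies in $MB$. Divide it by $M$ and query the right child, obtaining $(\rho'',w'')$. Return
$$\rho=\rho'+M\rho'',\qquad w=w'+w''U .$$
Since $MF''=UF$, we have $a=\rho+w\cdot F$. If row $n$ of the right staircase is not empty, then all left leaves have $n_i>n$, so row $n$ of the left staircase has length exactly $\deg M$. Hence $\rho$ has the required support, and it can be formed row by row in softly linear time.

A node of size $\Delta_*$ costs $\softO(t^2\Delta_*^{1+\eps}\log p)$, and summing over the tree finishes the proof.\qed

\section{Finding a first frame}\label{sec:first}

Proposition~\ref{prop:nf} needs a frame to start from. One that ignores multiplicities will be enough.

\begin{proposition}\label{prop:first}
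Let $f_1,\dots,f_t\in\F_p[x,y]$ have degree at most $d$ and a finite zero set $V\subset\overline{\F}_p^{\,2}$, with $p$ larger than a suitable fixed power of $2d$. In $\softO((td^2+d^{2+\eps})\log p)$ bit operations, and with failure probability $O(d^2/p)$, one can compute a frame of size at most $4d^2$ whose ideal vanishes on $V$.
\end{proposition}

\subsection{Applying a change of coordinates}

If all $f_i$ are constant, $V$ is empty and the frame of length zero works. Otherwise, we may assume $\deg f_1=d\ge1$. Let $g$ be a random $\F_p$-linear combination of the $f_i$. No irreducible factor of $f_1$ divides all the $f_i$, so $f_1$ and $g$ are coprime with probability at least $1-d/p$. Their homogenizations in degree $d$ are then coprime too, and have at most $d^2$ common projective zeros.

Substitute random affine-linear polynomials $X,Y,Z\in\F_p[u,v]$ for the three homogeneous coordinates, $Z$ being the homogenizing one. This gives $\phi,\psi\in\F_p[u,v]$. It amounts to $O(d)$ univariate Taylor shifts and scalings, so it costs $\softO(d^2)$ operations. Except with probability $O(d^2/p)$, the substitution is invertible, the new line at infinity contains no common zero, and the coefficient of $v^d$ in $\phi$ is nonzero. We scale this coefficient to $1$.

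Then the parts of degree $d$ of $\phi$ and $\psi$ are coprime, and $Q=\F_p[u,v]/\langle\phi,\psi\rangle$ has dimension $d^2$. Every point of $V$ is $(X/Z,Y/Z)(\xi)$ for a zero $\xi$ of $\langle\phi,\psi\rangle$ with $Z(\xi)\ne0$. If $\mu_\xi$ is the multiplicity of $\xi$, the trace form of $Q$ is $\Tr(a)=\sum_\xi\mu_\xi a(\xi)$.

\subsection{Computing traces}

Part (i) of the next lemma is a total degree variant of Villard's division~\cite{Villard23}. Part (ii) rests on the classical expression of the trace as a residue~\cite{ScSt75}.

\begin{lemma}\label{lem:Q}
For $E\ge d$, in $\softO(E^2)$ operations in $\F_p$, one can
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item replace a polynomial of degree at most $E$ by one of degree at most $2d-2$ with the same class in $Q$;
\item compute $\Tr(u^iv^j)$ for all $i,j<E$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $a$ with degree bound $e$, write $a^*=z^ea(1/z,w/z)$; we use $e=d$ for $\phi$ and $\psi$. Then $\phi^*$ is monic in $w$, and $\psi^*$ is invertible modulo $\langle z,\phi^*\rangle$. Newton iteration gives the inverse of $\psi^*$ in $\F_p[[z]][w]/\phi^*$ to precision $O(E)$ within the stated cost.

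(i) Let $a$ have degree bound $E\ge2d-1$, and put $k=E-2d+2$. Let $\beta^*$ be the reduced representative of $a^*/\psi^*$ modulo $\langle z^k,\phi^*\rangle$. Its total degree is at most $(k-1)+(d-1)=E-d$, so it comes from a polynomial $\beta$ with degree bound $E-d$. Let $\rho$ be the remainder of $a-\beta\psi$ by $\phi$, with respect to $v$. It has degree at most $E$, and $\rho^*$ is the remainder of $a^*-\beta^*\psi^*$ by $\phi^*$, which we compute modulo $z^{E+1}$. As $z^k$ divides $\rho^*$, we get $\deg\rho\le E-k=2d-2$.

(ii) Let $\Jac=\psi_u\phi_v-\psi_v\phi_u$, with degree bound $2d-2$. Let $\gamma\in\F_p(u)[v]$ be the reduced representative of $\Jac/\psi$ modulo $\phi$. Expanding at $v=\infty$ and then at $u=\infty$, we claim that
\begin{equation}\label{eq:trace}
\Tr(u^iv^j)=[u^{-i-1}v^{-j-1}]\,\frac{\gamma}{\phi}
=[z^{i+j}w^{-j-1}]\,\frac{(\Jac^*/\psi^*)\bmod\phi^*}{\phi^*}.
\end{equation}
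The second equality is the substitution $u=1/z$, $v=w/z$. The last expression gives all the traces by one division of bivariate power series.

To prove the first equality, take the coefficients of $\phi$ and $\psi$ to be indeterminates over $\Z$, and invert the resultant of the parts of degree $d$. The right side of~\eqref{eq:trace} is defined over this domain. By the argument for (i), $Q$ is a finite module over it. All its fibres have dimension $d^2$, so it is projective, and the trace commutes with specialization. It therefore suffices to treat generic complex coefficients. Then the zeros $(\alpha,\beta)$ are simple, the $\alpha$ are distinct, and each $\phi(\alpha,v)$ has simple roots. Summing over the roots $v_l(u)$ of $\phi$,
$$[v^{-j-1}]\,\frac\gamma\phi=\sum_lv_l^j\,\frac{\Jac}{\psi\,\phi_v}(u,v_l)=\sum_lv_l^j\,\frac{d}{du}\log\psi(u,v_l(u)).$$
The denominator of this rational function divides the resultant of $\phi$ and $\psi$ in $v$. At each $\alpha$, it has at most a simple pole, with residue $\beta^j$. So its coefficient of $u^{-i-1}$ at infinity is $\sum\alpha^i\beta^j$.
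\end{proof}

By (i), Proposition~\ref{prop:eval} applies to $Q$, with $n_1=n_2=2d$. We also need the transposed operation.

\begin{lemma}\label{lem:proj}
Given $a_0,a_1,a_2\in Q$ and $k_1k_2\le4d^2$, the traces $\Tr(a_0a_1^ia_2^j)$ for $i<k_1$ and $j<k_2$ can be computed in $\softO(d^{2+\eps}\log p)$ bit operations.
\end{lemma}
\begin{proof}
Put $D=1+\lceil d^{\eps/4}\rceil$ and write $i,j$ in base $D$. We need the traces of the products $a_0z_1^{i_1}\cdots z_m^{i_m}$ with all exponents less than $D$, where the $z_l$ are powers of $a_1$ or $a_2$, $m$ is bounded, and $D^m\le4D^2d^2$. Represent $a_0$ and the $z_l$ in degree at most $2d-2$. The products then have degree less than $E=2d(mD+1)$.

By Lemma~\ref{lem:Q}(ii) and transposed interpolation in each variable, we find weights $\gamma_\xi$ on the grid $\{0,\dots,E-1\}^2\subset\F_p^2$ such that $\Tr(a)=\sum_\xi\gamma_\xi a(\xi)$ whenever $a$ has partial degrees less than $E$. Evaluate $a_0$ and the $z_l$ on the grid. Lemma~\ref{lem:KU}(b), with points $(z_1(\xi),\dots,z_m(\xi))$ and weights $\gamma_\xi a_0(\xi)$, gives all the traces in time $\softO((D^m+E^2)D^2\log p)\subset\softO(D^4d^2\log p)$.
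\end{proof}

In particular, Newton's identities give the characteristic polynomial of any element of $Q$ within the same bound.

\subsection{Proof of Proposition~\ref{prop:first}}

Write the characteristic polynomial of $Z$ as $T^e\chi_1(T)$ with $\chi_1(0)\ne0$, and put $\iota(T)=(1-\chi_1(T)/\chi_1(0))/T$. Then $\iota(Z(\xi))=1/Z(\xi)$ at every zero $\xi$ with $Z(\xi)\ne0$. Compute $\tilde x=X\iota(Z)$ and $\tilde y=Y\iota(Z)$ in $Q$ by Proposition~\ref{prop:eval}. The points $(\tilde x(\xi),\tilde y(\xi))$ include $V$, and we build a frame that vanishes on all of them.

Let $\prod_\alpha(x-\alpha)^{\mu_\alpha}$ be the characteristic polynomial of $\tilde x$, so that $\sum\mu_\alpha=d^2$. From its squarefree decomposition, compute
$$D_j=\prod_{2^{j-1}<\mu_\alpha\le2^j}(x-\alpha),\qquad N_j=D_jD_{j+1}\cdots .$$
Each $\alpha$ contributes less than $4\mu_\alpha$ to $\sum_j2^j\deg N_j$, so this sum is at most $4d^2$. Likewise $2^j\deg D_j\le2d^2$.

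If $D_j=1$, take $W_j=y^{2^j}$. Otherwise, put $\gamma_j=N_0/D_j$ and $\pi_l(\alpha)=\sum_{\tilde x(\xi)=\alpha}\mu_\xi\,\tilde y(\xi)^l$. Then
$$\sum_{i\ge0}\Tr\big(\gamma_j(\tilde x)\,\tilde x^i\tilde y^l\big)\,x^{-i-1}=\sum_{D_j(\alpha)=0}\frac{\gamma_j(\alpha)\pi_l(\alpha)}{x-\alpha}.$$
Proposition~\ref{prop:eval} and Lemma~\ref{lem:proj} give these traces for $i<\deg D_j$ and $l\le2^j$. They determine the numerator of the right side over $D_j$, whose value at $\alpha$ is $N_0'(\alpha)\pi_l(\alpha)$. Dividing by the derivative $N'_0$ modulo $D_j$ gives $\pi_1,\dots,\pi_{2^j}$ as elements of $\F_p[x]/D_j$.

By Newton's identities, we obtain in softly linear time the monic polynomial $W_j$ of degree $2^j$ in $y$ with these power sums. At a root $\alpha$ of $D_j$,
$$W_j(\alpha,y)=y^{2^j-\mu_\alpha}\prod_{\tilde x(\xi)=\alpha}(y-\tilde y(\xi))^{\mu_\xi}.$$
Consider a point whose abscissa is a root of $D_i$. If $i\ge j$, then $N_j$ vanishes at it; if $i<j$, then the factor $W_i$ of $\Pi_j$ does. So all $N_j\Pi_j$ vanish at all our points. There are $O(\log d)$ values of $j$, which gives the cost.\qed

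\section{Bad reductions and lifting}\label{sec:lift}

Let $H\subset\Q[x,y]$ have finite codimension, and suppose that its Gr\"obner basis has coefficients in the localization $\Z_{(p)}$. Division by this basis does not leave $\Z_{(p)}$. So $H_{(p)}=H\cap\Z_{(p)}[x,y]$ is generated by the basis, and the quotient by $H_{(p)}$ is free on the staircase of $H$. We write $H\bmod p^k$ for the image of $H_{(p)}$ modulo $p^k$, and $\bar H$ when $k=1$.

It follows that $\bar H$ has the same staircase as $H$, and that normal forms commute with reduction. The polynomials $A_n,M_n,G_n$ and the frame of $H$ are defined over $\Z_{(p)}$, and they reduce to those of $\bar H$.

Let $\mathcal F=(f_1,\dots,f_t)$, $I$, $\mathcal G$, $d$, $h$ and $b$ be as in Theorem~\ref{thm:main}. B\'ezout's theorem, applied to two generic combinations of the $f_i$, gives $\delta\le d^2$. A prime $p$ is \emph{good} for $\mathcal F$ if $\mathcal G$ has coefficients in $\Z_{(p)}$ and $\mathcal F\bmod p$ generates $\bar I$. Bounds on bad primes with explicit exponents are in~\cite[Proposition~4]{SSpadic}; any polynomial bound is enough here.

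\begin{lemma}\label{lem:good}
We have $b\le(2td)^{O(1)}h$, and all primes that are not good divide a nonzero integer of height $(2td)^{O(1)}h$.
\end{lemma}
\begin{proof}
The elements of $\mathcal G$ have degree at most $d^2$. By Hermann's bound (see the appendix of~\cite{MaMe82}), each of them is a combination of the $f_i$ with cofactors of degree at most $d^2+(td)^4$. Form the integer matrix whose rows are the products of the $f_i$ by the monomials up to this degree, with columns in decreasing lexicographic order.

Each $g\in\mathcal G$ lies in the row space, and its non-leading monomials are standard, so they are not pivots. Hence $g$ is a row of the reduced echelon form. Let $\beta$ be a nonzero minor of maximal size on the pivot columns. By Cramer's rule, $\beta g$ is an integer combination of the rows, and its coefficients are minors of the matrix, up to sign. Hadamard's inequality gives the height bounds. If $p\nmid\beta$, then $\mathcal G$ lies in the ideal generated by $\mathcal F$ over $\Z_{(p)}$, so $p$ is good.
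\end{proof}

The lifting has two ingredients. To \emph{lift} a frame from $\Z/p^k\Z$ to $\Z/p^{2k}\Z$, we lift the $N_j/N_{j+1}$ and the $W_j$ arbitrarily, keeping them monic.

\begin{lemma}\label{lem:square}
Suppose that the ideal of a frame over $\Z/p^k\Z$ is contained in $H\bmod p^k$. Then the ideal of the square of any lift is contained in $H\bmod p^{2k}$.
\end{lemma}
\begin{proof}
Each $N_j\Pi_j$ of the lift has the form $\gamma_0+p^k\gamma_1$, with $\gamma_0\in H_{(p)}$. Its square is $\gamma_0(\gamma_0+2p^k\gamma_1)$ modulo $p^{2k}$.
\end{proof}

\begin{proposition}\label{prop:lift}
Let $k$ be a power of two, and let $B$ be the algebra of a frame of size $\Delta\ge1$ over $\Z/p^k\Z$, whose ideal is contained in $H\bmod p^k$. Let the entries of $F\in B^t$ be images of elements of $H_{(p)}$. Suppose that $\bar F=F\bmod p$ generates the image of $\bar H$ in $\bar B=B/pB$, and that $(\bar B,\bar F)$ has been successfully prepared. Given the image in $B$ of $a\in\Z_{(p)}[x,y]$, one can compute $\NF_H(a)\bmod p^k$ in $\softO(t^2\Delta^{1+\eps}k\log p)$ bit operations.
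\end{proposition}
\begin{proof}
We solve $a=\rho+w\cdot F$ in $B$, with $\rho$ supported on the staircase of $H$. This is a linear system between free $\Z/p^k\Z$-modules, and Proposition~\ref{prop:nf} solves it modulo $p$ for every right-hand side.

We use the divide-and-conquer form of Dixon's lifting~\cite{Dixon82}. To solve modulo $p^\kappa$, first solve modulo $p^{\kappa/2}$. Compute the residual modulo $p^\kappa$, and divide its digits by $p^{\kappa/2}$. Solve again modulo $p^{\kappa/2}$ with this right-hand side, and add $p^{\kappa/2}$ times the second solution to the first.

The frame and $F$ are reduced once and for all modulo each $p^\kappa$. By Lemma~\ref{lem:frame} and Corollary~\ref{cor:eval}(ii), a residual costs $\softO(t\Delta^{1+\eps}\kappa\log p)$. There are $k/\kappa$ residuals for each $\kappa$, and $k$ queries modulo $p$, which gives the cost. In the end, $a-\rho$ lies in $H\bmod p^k$. The quotient by this ideal is free on the staircase, so $\rho=\NF_H(a)\bmod p^k$.
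\end{proof}

\section{Main algorithms}\label{sec:main}

We now prove the general form of Theorem~\ref{thm:main}. Let $\tau\ge1$ be the least integer such that $I$ is locally generated by $\tau$ elements. Then $\tau\le\min(t,s)$, and $\tau\le2$ if $I$ is radical.

\begin{theorem}\label{thm:general}
Fix $\eps>0$ and $P>0$. With the notation of Theorem~\ref{thm:main}, but with $t$ arbitrary, a randomized algorithm returns $\mathcal G$, with probability at least $1-2^{-P}$, within
$$\softO\Big(d^\eps\big(\tau td^2h+\tau^3(d^2+\delta b)+\tau^2\sigma b\big)\Big)$$
bit operations. The values $\tau,\delta,\sigma,b$ are not given to the algorithm.
\end{theorem}

We first obtain this bound with $t$ in place of $\tau$; Section~\ref{sec:many} then reduces the number of generators.

\subsection{Overview}

In this subsection, we assume that $p$ and $p'$ are large good primes, and that all random choices succeed.

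\smallskip\noindent{\bf Recovering the multiplicities modulo $p$.}
Let $J_0$ be the ideal of the frame given by Proposition~\ref{prop:first} for $\mathcal F\bmod p$. Given a frame with ideal $J_i$, put $I_i=\bar I+J_i$. Map $\mathcal F$ into its algebra, and use Proposition~\ref{prop:nf} to find the staircase and the key polynomials of $I_i$. (Monomials are mapped into frame algebras by binary powering.) The square of the frame of $I_i$ is our next frame, with ideal $J_{i+1}$.

We have $I_0\subset\sqrt{\bar I}$, so $I_0$ is the unit ideal exactly when $I$ is. In that case we return $\{1\}$. Otherwise, $J_{i+1}\subset I_i^2$ by Lemma~\ref{lem:canon}, and by induction
$$\bar I\subset I_i\subset\bar I+\big(\sqrt{\bar I}\,\big)^{2^i}.$$
The $\delta$th power of $\sqrt{\bar I}$ lies in $\bar I$, so $I_i=\bar I$ as soon as $2^i\ge d^2$. Since each $I_i$ contains $\bar I$, all frames after the first have size at most $16\delta$.

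We thus obtain the algebra $B_1$ of the square of the frame of $\bar I$. We prepare it, with the image of $\mathcal F$. This whole step is called \textsc{ModularFrame}.

\smallskip\noindent{\bf Doubling the precision.}
For $k=1,2,4,\dots$, we maintain a frame over $\Z/p^k\Z$, with algebra $B_k$, whose ideal is contained in $I\bmod p^k$, and which reduces modulo $p$ to the frame of $B_1$.

Map $\mathcal F$ into $B_k$ by Corollary~\ref{cor:eval}(i). Proposition~\ref{prop:lift} then computes normal forms modulo $p^k$. With $O(\log\delta)$ of them we get the key polynomials, hence the frame of $I$, modulo $p^k$. Lift this frame and square it. By Lemma~\ref{lem:square}, the result defines a suitable $B_{2k}$.

\smallskip\noindent{\bf Expanding the basis.}
Each element of $\mathcal G\bmod p^k$ could be found by one more normal form, but this would cost in proportion to $s\delta$. To reach $\sigma$, we compute the short elements in smaller algebras. The element $A_0$ is a key polynomial. For $n=1,2,4,\dots$, we treat together those $g\in\mathcal G$ whose $y$-degree $l$ satisfies $n/2<l\le n$, if there are any.

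Put $H=I:M_n$. By~\eqref{eq:colon}, row $i\le n$ of its staircase has length $m_i-m_n$, and the polynomial $A_i$ of $H$ is $A_i/M_n$. Thus the Gr\"obner basis of $H$ is
$$\{g/M_n:\ g\in\mathcal G,\ \deg_yg\le n\},$$
and the frame of $H$ modulo $p^k$ is obtained from the key polynomials of $I$. For each $g$ being treated, the codimension of $H$ is at most
$$\sum_{i<n}m_i\le2\sum_{i\le l}m_i=2\delta_g .$$

The same description holds modulo $p$, so $\bar H=\bar I:\bar M_n$. By Lemma~\ref{lem:gens}(ii), with $\ell=1$ and $\mathfrak a=\bar I$, this ideal is locally generated by $t$ elements. By Lemma~\ref{lem:gens}(i), $t$ random combinations $\sum\lambda_g\,g/M_n$ of its basis, with $0\le\lambda_g<p$, generate its image in the algebra of its frame.

We can compute these combinations without knowing the $g$. Indeed, $\sum\lambda_gg=a-\NF_I(a)$, where $a$ is the same combination of the leading monomials, so each of them takes one normal form in $B_k$. Map them to the algebra of the frame of $H$ modulo $p^k$, using Corollary~\ref{cor:eval}(ii), and prepare the reduction modulo $p$. Proposition~\ref{prop:lift}, applied to $H$, now gives each $g/M_n$ being treated, and we multiply it by $M_n$. This procedure is called \textsc{Expand}.

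\smallskip\noindent{\bf Stopping.}
At each precision, we try to reconstruct the coefficients of $\mathcal G\bmod p^k$ as fractions with numerator and denominator at most $\sqrt{p^k/2}$. We accept the candidate if it is defined modulo $p'$ and reduces to $\mathcal G\bmod p'$, which we compute beforehand.

\begin{algorithm}
\caption{\textsc{FrameGroebnerBasis}$(\mathcal F)$}
\begin{algorithmic}[1]
\Require $\mathcal F=(f_1,\dots,f_t)$ in $\Z[x,y]$, with finitely many common zeros
\Ensure the Gr\"obner basis of $\langle\mathcal F\rangle\subset\Q[x,y]$
\State draw two independent random primes $p,p'$ in $[R,2R]$
\State $B_1\gets\textsc{ModularFrame}(\mathcal F\bmod p)$ \Comment{may return $\{1\}$}
\State compute $\mathcal G'=\mathcal G\bmod p'$ by \textsc{ModularFrame} and \textsc{Expand}
\For{$k=1,2,4,\dots$}
\State map $\mathcal F$ into $B_k$ and compute the key polynomials modulo $p^k$
\State compute $\mathcal G\bmod p^k$ by \textsc{Expand}
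\If{rational reconstruction gives a candidate that reduces to $\mathcal G'$}
\State \Return this candidate
\EndIf
\State $B_{2k}\gets$ algebra of the square of a lift of the frame of $I$ modulo $p^k$
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

\noindent{\bf Choice of the primes.}
Take $R=(2tdh)^{C}$, for a large enough constant $C$ depending on $\eps$ and $P$. Uniform primes in $[R,2R]$ can be drawn by rejection sampling in polylogarithmic time, except with arbitrarily small constant probability. There are $\Omega(R/\log R)$ such primes, so a given nonzero integer of height $L$ is divisible by the chosen one with probability $O(L\log(R)/R)$. Lemma~\ref{lem:good} thus bounds the probability that $p$ or $p'$ is not good.

Let $k_0$ be the least power of two with $p^{k_0}>2^{2b+1}$. At $k=k_0$, rational reconstruction returns $\mathcal G$, which is accepted. For $k<k_0$, the candidate obtained from $\mathcal G\bmod p^k$ does not depend on $p'$, and has height $O(b)$. If it differs from $\mathcal G$, it can be accepted only if $p'$ divides the numerator of a nonzero difference of coefficients, which has height $O(b)$. There are $O(\log(2b))$ such values of $k$.

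The remaining random choices are those of Propositions~\ref{prop:nf} and~\ref{prop:first}, and the combinations in \textsc{Expand}. There are polylogarithmically many such calls, each failing with probability at most $(2td)^{O(1)}/R$. By Lemma~\ref{lem:good}, the total probability of failure is $(2tdh)^{O(1)}\log^2(R)/R$, which is as small as required for $C$ large enough.

\smallskip\noindent{\bf Complexity.}
Consider a successful run. Both $\log p$ and $\log p'$ are in $O(\log(2tdh))$, and all frames have size $O(d^2)$.

Reducing the input modulo $p$ and $p'$ costs $\softO(td^2h)$. \textsc{ModularFrame} uses Proposition~\ref{prop:first} once, followed by $O(\log(2d))$ rounds. Each round has $t$ evaluations, one preparation, and $O(\log(2d))$ queries. The total is $\softO(t^3d^{2+\eps})$.

In the main loop, $k\log p\in\softO(b)$ and the frames have size at most $16\delta$. One iteration has the following costs.
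\begin{itemize}[leftmargin=*]
\item Mapping $\mathcal F$ into $B_k$ takes $\softO(td^\eps(d^2h+\delta b))$.
\item The key polynomials and the next frame take $\softO(t^2d^\eps\delta b)$.
\item For each of the $O(\log(2\delta))$ values of $n$, \textsc{Expand} uses $t$ normal forms in $B_k$ and one preparation, for $\softO(t^3d^\eps\delta b)$. It then spends $\softO(t^2d^\eps\delta_gb)$ on each $g$, or $\softO(t^2d^\eps\sigma b)$ in total.
\item Reconstruction and the test take $\softO(\sigma b)$.
\end{itemize}
The call to \textsc{Expand} modulo $p'$ is no more expensive. Adding up the $O(\log(2b))$ iterations, we get
\begin{equation}\label{eq:cost}
\softO\Big(d^\eps\big(td^2h+t^3(d^2+\delta b)+t^2\sigma b\big)\Big).
\end{equation}
Since $\delta<\sigma$, this proves Theorem~\ref{thm:main}.

The input may be reduced modulo $p^k$ before it is mapped into $B_k$. For bounded $t$, the cost is then softly linear in $d^2h+d^\eps(d^2\min(h,b)+\sigma b)$, which is bounded by~\eqref{eq:old}, up to a constant, whenever $\delta\ge d^\eps$.

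Note also that \textsc{ModularFrame} and \textsc{Expand}, for $k=1$, only use $\mathcal F\bmod p$. For bounded $t$ and $p$ larger than a suitable fixed power of $2d$, they compute the Gr\"obner basis of any ideal of $\F_p[x,y]$ with finitely many zeros in $\softO(d^\eps(d^2+\sigma)\log p)$ bit operations.

\subsection{Reducing the number of generators}\label{sec:many}

For $\theta=4,8,16,\dots$, we do the following. If $\theta\ge t$, we run the algorithm on $\mathcal F$. Otherwise, let $\mathcal F_\theta$ consist of $\theta$ combinations of the $f_i$, with independent uniform coefficients in $\{1,\dots,R\}$. They have height $\softO(h)$, are computed in time $\softO(\theta td^2h)$, and generate an ideal $I_\theta\subset I$.

Except with probability $O(d^2/R)$, the first two combinations are coprime, and the third is nonzero at each of their at most $d^2$ common zeros outside $V(I)$. Then $V(I_\theta)=V(I)$. If moreover $\theta\ge\tau$, the argument of Lemma~\ref{lem:gens}(i) shows that, except with probability $\tau d^2/R$, the combinations generate $I$ locally at every point of $V(I)$. In that case $I_\theta=I$.

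To test whether $I_\theta=I$, draw a fresh prime $p$ and run \textsc{ModularFrame} on $\mathcal F_\theta\bmod p$. Then check that a random $\F_p$-linear combination of the $f_i$ has normal form zero. Suppose that $p$ is good for both families. If $I_\theta\ne I$, these ideals have different codimensions, so $\bar I_\theta\ne\bar I$, and the test detects it with probability at least $1-1/p$. Its cost is $\softO(td^2h+\theta^3d^{2+\eps})$.

When the test passes, we run the algorithm on $\mathcal F_\theta$. With high probability this happens for some $\theta\in O(\tau)$, and then~\eqref{eq:cost} holds with $\theta$ in place of $t$. Enlarging $C$ accounts for the additional probabilities of failure. This proves Theorem~\ref{thm:general}.

\subsection{Computing the $\langle x,y\rangle$-primary component}

As observed in~\cite{SSpadic}, the component at the origin is generated by
$$\mathcal F'=(f_1,\dots,f_t,x^{d^2},y^{d^2}),$$
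because its codimension $\eta$ is at most $d^2$. We run the algorithm on $\mathcal F'$, with two changes. First, Proposition~\ref{prop:first} is not needed: we start from the frame $N_0=x$, $N_1=1$, $W_0=y$, whose ideal vanishes on $V(\mathcal F')$. Second, the two extra generators are mapped into each frame algebra by binary powering.

Lemma~\ref{lem:good}, applied to $\mathcal F'$ with degree bound $d^2$, still allows $R=(2tdh)^{O(1)}$. All frames have size $O(\eta+1)$, and $O(\log(2d))$ rounds still suffice in \textsc{ModularFrame}. The analysis is otherwise unchanged, with $\eta,\sigma^0,c$ in place of $\delta,\sigma,b$. Finally, a staircase whose ideal has $s$ minimal generators contains at least $s(s-1)/2$ monomials, so $\sigma^0\in O(1+\eta^{3/2})$. This proves Theorem~\ref{thm:local}.

\end{document}
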